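\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage[reqno, namelimits, sumlimits]{amsmath}
\usepackage{amssymb, amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Liouville theorems for planar Navier-Stokes flows with growing velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ancient solutions to the two-dimensional Navier-Stokes equations whose velocity may grow in space and in time. If the velocity is $o(|x|^{1/3}+|t|^{1/2})$, we show that it depends on time only. Nothing is assumed about the vorticity or the pressure. The result follows from an explicit bound for the vorticity, valid in a larger class in which the exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction}

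We consider smooth solutions to the Navier-Stokes system
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u=-\nabla p,\qquad {\rm div}\,u=0
\end{equation}
in $Q_-=\mathbb R^2\times]-\infty,0[$. They are called ancient solutions. We always assume that, for each compact interval $\mathcal I\subset]-\infty,0[$,
\begin{equation}\label{linear}
|u(x,t)|\leq C(\mathcal I)(1+|x|),\qquad x\in\mathbb R^2,\ t\in\mathcal I.
\end{equation}
No condition is imposed on $p$. The vorticity $\omega={\rm rot}\,u=\partial_1u_2-\partial_2u_1$ satisfies
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=0.
\end{equation}
Any smooth field that depends on $t$ only solves (\ref{NS}) with a linear pressure. We call such solutions \emph{trivial}.

Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} proved that bounded ancient solutions in the plane are trivial. The Couette flow $u=(x_2,0)$ shows that linear growth cannot be allowed. The problem is to find out how fast a non-trivial solution has to grow.

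For steady solutions with $u=O(|x|^\alpha)$, triviality was proved by Fuchs and Zhong \cite{FZ} for $\alpha<1/7$ and by Bildhauer, Fuchs and Zhang \cite{BFZ} for $\alpha<1/3$. In the time-dependent case, Lei, Zhang and Zhao \cite{LZZ} allowed sublinear growth, under the extra assumption that $\omega(x,t)\to0$ as $|x|\to\infty$ uniformly in $t$. Axially symmetric flows without swirl and with growing velocity were treated by Pan and Li \cite{PL}. For time-dependent planar flows, we know of no result that admits power growth of $u$ without an assumption on the vorticity.

Our main estimate is as follows.

\begin{theorem}\label{main}
Let $0\leq\kappa<3/2$, $B\geq0$ and $T_0>0$. Suppose that an ancient solution satisfies
\begin{equation}\label{growth}
|u(x,t)|\leq\kappa\frac{|x|}{|t|}+B|t|^{\frac12}
\end{equation}
for all $x\in\mathbb R^2$ and $t\leq-T_0$. Then
\begin{equation}\label{mainbound}
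\sup_{Q_-}|\omega|\leq\frac{3\sqrt3}{3-2\kappa}\,B.
\end{equation}
In particular, $\omega\equiv0$ if the last term in (\ref{growth}) is replaced by $o(|t|^{1/2})$.
\end{theorem}

It leads to the following Liouville theorem.

\begin{theorem}\label{third}
If an ancient solution satisfies
\begin{equation}\label{thirdgrowth}
|u(x,t)|\leq C_0+A|x|^{\frac13}+B|t|^{\frac12}
\end{equation}
in $Q_-$, then
\begin{equation}\label{thirdbound}
\sup_{Q_-}|\omega|\leq\sqrt2\,A^{\frac32}+\frac{3\sqrt3}2\,B.
\end{equation}
If $A$ and $B$ can be taken arbitrarily small, with $C_0$ depending on them, then $u$ is trivial.
\end{theorem}

This also improves the steady result of \cite{BFZ}. For a steady solution, (\ref{thirdbound}) gives
$$\sup_{\mathbb R^2}|\omega|\leq\sqrt2\,\Big(\limsup_{|x|\to\infty}\frac{|u(x)|}{|x|^{1/3}}\Big)^{\frac32},$$
and so $u=o(|x|^{1/3})$ forces $u$ to be constant.

The power of $|t|$ in Theorem \ref{main} cannot be raised.

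\begin{theorem}\label{sharp}
For each $\gamma>1/2$, there is an ancient solution with $\omega\not\equiv0$ such that, for any $\kappa>1/2$,
$$|u(x,t)|\leq\kappa\frac{|x|}{|t|}+2|t|^{\frac12}\ln^\gamma|t|$$
for all $x\in\mathbb R^2$ and all sufficiently large $|t|$.
\end{theorem}

Two further results cover faster growth in $x$, at the price of a condition on the oscillation of $u$ at large scales.

\begin{theorem}\label{alpha}
Let $0\leq\alpha<1$ and let an ancient solution satisfy $|u|\leq C_0(1+|x|)^\alpha$ in $Q_-$. Then $u$ is trivial if and only if, for every $\delta>0$, there is a constant $C_\delta$ such that
\begin{equation}\label{incr}
|u(x+h,t)-u(x,t)|\leq C_\delta+\delta\big(|h|+|x|^{\frac{1-\alpha}2}\big)
\end{equation}
for all $x,h\in\mathbb R^2$ and $t<0$.
\end{theorem}

\begin{theorem}\label{sublinear}
An ancient solution is trivial in each of the following two cases.

(i) For every $\varepsilon>0$, we have $|u|\leq C_\varepsilon+\varepsilon|x|$ in $Q_-$, and, for every $\delta>0$, there is a bounded field $v$, smooth in $x$, with $|\omega-{\rm rot}\,v|\leq\delta$ in $Q_-$.

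(ii) The quantity $\mu(\ell)=\sup\{|u(x,t)-u(y,t)|:\ |x-y|\leq\ell,\ t<0\}$ is finite and $\mu(\ell)=o(\ell)$ as $\ell\to\infty$.
\end{theorem}

Case (i) contains the planar theorems of \cite{KNSS} and \cite{LZZ}. Case (ii) is sharp, since $\mu(\ell)=\ell$ for the Couette flow.

To explain the proofs, fix $t_0<0$, put $b(x,s)=u(x,t_0-s)$, and consider the dual problem
\begin{equation}\label{dual}
\partial_s\sigma-b\cdot\nabla\sigma-\Delta\sigma=0,\qquad\sigma(\cdot,0)=\sigma_0
\end{equation}
in $\mathbb R^2\times]0,\infty[$. Here $\sigma_0$ is a Gaussian probability density with arbitrary centre and variance. Integrals without limits are taken over $\mathbb R^2$. We set
$$m(s)=\int|x|^2\sigma(x,s)dx,\qquad I(s)=\int\frac{|\nabla\sigma(x,s)|^2}{\sigma(x,s)}dx.$$
The next statement is proved in Appendix I.

\begin{pro}\label{prop}
Problem (\ref{dual}) has a smooth positive solution such that $\int\sigma(x,s)dx=1$ and
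\begin{equation}\label{moments}
\sup_{0\leq s\leq S}\int|x|^k\sigma(x,s)dx<\infty
\end{equation}
for all $k,S>0$. The function $m$ is locally absolutely continuous, with
\begin{equation}\label{second}
m'=4-2\int\sigma\,x\cdot b\,dx,
\end{equation}
and there is a constant $c_0$, depending on $\sigma_0$ only, such that
\begin{equation}\label{entropy}
\int\limits_0^SI(s)ds\leq\ln m(S)+c_0,\qquad S>0.
\end{equation}
\end{pro}

In Appendix II, we show that, for all $s>0$,
\begin{equation}\label{duality}
J:=\int\sigma_0(x)\omega(x,t_0)dx=\int\sigma(x,s)\omega(x,t_0-s)dx.
\end{equation}
The derivative in $\omega={\rm rot}\,u$ can now be moved to $\sigma$. By (\ref{entropy}), $I(s)$ is $O(1/s)$ along a sequence of times, provided that $m$ grows at most like a power of $s$. This holds however large the Reynolds number becomes as $t\to-\infty$.

Testing an ancient solution against a Cauchy problem whose drift is that same solution is the duality method of Schonbek and Seregin \cite{SS}. The comparison of the entropy with a moment goes back to Nash \cite{Nash}. The derivation of Liouville theorems from slow growth of entropy is well known for random walks, see \cite{KV} and \cite{BDKY}. The solution in Theorem \ref{sharp} is a Kelvin wave, of the kind studied in \cite{CC}.

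We do not settle the growth problem completely. For $1/3\leq\alpha<1$, we do not know whether the bound $|u|\leq C_0(1+|x|)^\alpha$ alone implies triviality, even for steady flows. Theorem \ref{sharp} does not decide this, because its solution grows linearly in $x$.

\section{Estimates for the Dual Problem}

Let
$$y(s)=\sqrt{1+m(s)},\qquad N(s)=\Big(\int\sigma|b|^2dx\Big)^{\frac12}.$$
By (\ref{second}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{y}
y'=\frac{m'}{2y}\leq\frac{2+\sqrt m\,N}y\leq2+N.
\end{equation}

\begin{lemma}\label{times}
If $y(s)\leq C(1+s)^\beta$ for all $s>0$, then there is a sequence $s_j\to\infty$ such that
$$\limsup_{j\to\infty}s_jI(s_j)\leq2\beta.$$
\end{lemma}

\textsc{Proof} Otherwise, $I(s)\geq\beta_1/s$ for some $\beta_1>2\beta$ and all large $s$. But (\ref{entropy}) gives $\int_0^SI\,ds\leq2\beta\ln(1+S)+O(1)$, a contradiction. $\Box$

\begin{lemma}\label{parts}
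Let $I(s)<\infty$. Let $v$ be a smooth field in $\mathbb R^2$ such that $v$ and ${\rm rot}\,v$ have at most polynomial growth. Then
\begin{equation}\label{key}
|J|\leq\int\sigma(x,s)|\omega(x,t_0-s)-{\rm rot}\,v(x)|dx+\sqrt{I(s)}\Big(\int\sigma(x,s)|v(x)|^2dx\Big)^{\frac12}.
\end{equation}
\end{lemma}

\textsc{Proof} Here and below, $\chi_R(x)=\chi(x/R)$, where $\chi\in C_0^\infty(\mathbb R^2)$, $0\leq\chi\leq1$, and $\chi=1$ in the unit disc. Integration by parts gives
$$\Big|\int\chi_R\,\sigma\,{\rm rot}\,v\,dx\Big|\leq\int|\nabla\sigma||v|dx+\frac cR\int\sigma|v|dx.$$
By (\ref{moments}), we may let $R\to\infty$. Hence,
$$\Big|\int\sigma\,{\rm rot}\,v\,dx\Big|\leq\sqrt{I(s)}\Big(\int\sigma|v|^2dx\Big)^{\frac12},$$
and (\ref{key}) follows from (\ref{duality}). $\Box$

\smallskip
The vorticity $\omega(\cdot,t)$ is continuous and has polynomial growth, see (\ref{poly}). So the choice $v=u(\cdot,t_0-s)$ is admissible in Lemma \ref{parts}. Moreover, suppose that $|J|\leq M$ for every $t_0<0$ and every Gaussian $\sigma_0$. Letting the variance of $\sigma_0$ tend to zero, we find that $|\omega|\leq M$ in $Q_-$. Thus it is enough to estimate $J$.

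\section{Proof of Theorem \ref{main}}

Let $\tau=s+|t_0|$. For $\tau\geq T_0$, condition (\ref{growth}) and the Minkowski inequality give
\begin{equation}\label{N}
N\leq\frac\kappa\tau\,y+B\tau^{\frac12}.
\end{equation}
Together with (\ref{y}), this implies
$$(\tau^{-\kappa}y)'\leq2\tau^{-\kappa}+B\tau^{\frac12-\kappa}.$$
We integrate this inequality. Since $\kappa<3/2$, the initial value and the first term on the right contribute $o(\tau^{3/2})$ to $y$. Therefore,
$$\limsup_{s\to\infty}\frac{y(s)}{s^{3/2}}\leq\frac{2B}{3-2\kappa},$$
and (\ref{N}) yields
$$\limsup_{s\to\infty}\frac{N(s)}{s^{1/2}}\leq\frac{2\kappa B}{3-2\kappa}+B=\frac{3B}{3-2\kappa}.$$

Lemma \ref{times}, with $\beta=3/2$, provides times $s_j\to\infty$ with $\limsup s_jI(s_j)\leq3$. Taking $v=u(\cdot,t_0-s_j)$ in (\ref{key}), we obtain
$$|J|\leq\sqrt{s_jI(s_j)}\;\frac{N(s_j)}{\sqrt{s_j}}.$$
As $j\to\infty$, this gives $|J|\leq3\sqrt3B/(3-2\kappa)$, which proves (\ref{mainbound}).

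The bound does not depend on $T_0$. If the last term in (\ref{growth}) is $o(|t|^{1/2})$, we can take $B$ arbitrarily small by increasing $T_0$, and so $\omega\equiv0$. $\Box$

\section{Liouville Type Theorems}

Suppose that $\omega(\cdot,t)=0$. Since $u(\cdot,t)$ is also divergence free, it is harmonic. If its growth is sublinear, it is constant. So, in the statements on triviality, we only have to show that $\omega\equiv0$.

\smallskip
\textsc{Proof of Theorem \ref{third}} For $r\geq0$ and $\tau>0$, maximization in $r$ shows that
$$Ar^{\frac13}\leq\frac r{2\tau}+\Big(\frac{2A}3\Big)^{\frac32}\tau^{\frac12}.$$
Given $\delta>0$, we have $C_0\leq\delta|t|^{1/2}$ for large $|t|$. So (\ref{growth}) holds with $\kappa=1/2$ and with $(2A/3)^{3/2}+B+\delta$ in place of $B$. By Theorem \ref{main},
$$\sup_{Q_-}|\omega|\leq\frac{3\sqrt3}2\Big(\Big(\frac{2A}3\Big)^{\frac32}+B+\delta\Big).$$
Letting $\delta\to0$, we get (\ref{thirdbound}). The last assertion follows because (\ref{thirdbound}) does not involve $C_0$. $\Box$

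\smallskip
Below, $\eta_\ell(x)=\ell^{-2}\eta(x/\ell)$, where $\eta$ is a fixed non-negative mollifier supported in the unit disc. We will use the following remark. Let $w$ be a smooth field with $|w(x+h)-w(x)|\leq G(x)$ whenever $|h|\leq\ell$, and let $v=w-\eta_\ell*w$. Since $\nabla\eta_\ell$ has zero mean,
\begin{equation}\label{moll}
|v|\leq G,\qquad|{\rm rot}\,w-{\rm rot}\,v|=|{\rm rot}\,(\eta_\ell*w)|\leq\frac c\ell\,G,
\end{equation}
where $c$ depends on $\eta$ only.

\smallskip
\textsc{Proof of Theorem \ref{alpha}} A trivial solution obviously satisfies (\ref{incr}). Conversely, assume (\ref{incr}). By the H\"older and Minkowski inequalities,
$$N\leq C_0(1+\sqrt m)^\alpha\leq C_0(2y)^\alpha.$$
Since $y\geq1$, (\ref{y}) gives $y'\leq Cy^\alpha$. Hence,
\begin{equation}\label{yalpha}
y(s)\leq C(1+s)^{\frac1{1-\alpha}}.
\end{equation}

Fix $\delta>0$. We apply (\ref{moll}) with $w=u(\cdot,t_0-s)$, $\ell=\sqrt s$, and
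$$G(x)=C_\delta+\delta\big(\sqrt s+|x|^{\frac{1-\alpha}2}\big).$$
By (\ref{yalpha}), for all sufficiently large $s$,
$$\int\sigma G\,dx\leq\Big(\int\sigma G^2dx\Big)^{\frac12}\leq C_\delta+\delta\big(\sqrt s+y^{\frac{1-\alpha}2}\big)\leq K\delta\sqrt s,$$
where $K$ is independent of $\delta$ and $s$. So (\ref{key}) gives
$$|J|\leq K\delta\big(c+\sqrt{sI(s)}\big).$$
Passing to the limit along the times from Lemma \ref{times}, we find
$$|J|\leq K\delta\Big(c+\sqrt{\frac2{1-\alpha}}\Big).$$
As $\delta$ is arbitrary, $J=0$. $\Box$

\smallskip
\textsc{Proof of Theorem \ref{sublinear}} (i) By (\ref{y}), we have $y'\leq2+C_\varepsilon+\varepsilon y$, so that $y(s)\leq C(\varepsilon,\sigma_0)e^{\varepsilon s}$ for each $\varepsilon>0$. Then (\ref{entropy}) shows that
$$\frac1S\int\limits_0^SI(s)ds\to0$$
as $S\to\infty$. In particular, $I(s_j)\to0$ along some sequence. Given $\delta$, take the field $v$ from the hypothesis. By (\ref{key}),
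$$|J|\leq\delta+\sqrt{I(s_j)}\,\sup_{Q_-}|v|.$$
Hence $|J|\leq\delta$ for all $\delta>0$, and $J=0$.

(ii) By (\ref{linear}), the problem $X'(t)=u(X(t),t)$, $X(-1)=0$, has a smooth solution on $]-\infty,0[$. The field
$$w(x,t)=u(x+X(t),t)-u(X(t),t)$$
is an ancient solution with the pressure $p(x+X(t),t)+X''(t)\cdot x$. It has the same function $\mu$ as $u$, and $w(0,t)=0$. Dividing the segment from $0$ to $x$ into pieces of length at most $\ell$, we see that
$$|w(x,t)|\leq\mu(\ell)+\frac{\mu(\ell)}\ell|x|.$$
By (\ref{moll}), the field $v=w-\eta_\ell*w$ satisfies $|v|\leq\mu(\ell)$ and $|{\rm rot}\,w-{\rm rot}\,v|\leq c\mu(\ell)/\ell$. Since $\mu(\ell)/\ell\to0$, part (i) applies to $w$. So $w$ is trivial, and so is $u$. $\Box$

\smallskip
Let us check that (i) contains the earlier theorems. For a bounded solution, take $v=u$. In the setting of \cite{LZZ}, choose $R$ so that $|\omega|\leq\delta$ for $|x|\geq R$. The function $\chi_R\omega$ is bounded in $Q_-$ by the interior estimate (\ref{interior}) below. Its Biot-Savart field $v$ is therefore bounded, and $|\omega-{\rm rot}\,v|=(1-\chi_R)|\omega|\leq\delta$.

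\section{Proof of Theorem \ref{sharp}}

For $t<0$, let $\tau=e-t$ and
$$\lambda(t)=\tau^{\frac12}\ln^\gamma\tau,\qquad a(t)=-\frac{\lambda'(t)}{\lambda(t)}=\frac1\tau\Big(\frac12+\frac\gamma{\ln\tau}\Big).$$
Since $\gamma>1/2$, the function
$$g(t)=\exp\Big\{-\int\limits_{-\infty}^t\frac{dt'}{\lambda^2(t')}\Big\}$$
is well defined and $0<g<1$. Put
$$f(x_2,t)=\lambda(t)g(t)\sin\frac{x_2}{\lambda(t)}.$$
The identities $(1/\lambda)'=a/\lambda$ and $(\lambda g)'=-(a+\lambda^{-2})\lambda g$ imply
$$\partial_tf-ax_2\partial_2f+af=\partial_2^2f.$$
It follows that
$$u=(ax_1+f,\,-ax_2),\qquad p=-\frac12(a'+a^2)x_1^2+\frac12(a'-a^2)x_2^2$$
solve (\ref{NS}) in $Q_-$. The vorticity $\omega=-g\cos(x_2/\lambda)$ does not vanish identically, and $|u|\leq a|x|+\lambda$. For any $\kappa>1/2$ and all large $|t|$, we have $a\leq\kappa/|t|$ and $\lambda\leq2|t|^{1/2}\ln^\gamma|t|$. $\Box$

\section{Appendix I}

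\textsc{Proof of Proposition \ref{prop}} Write $b=\nabla^\perp\psi$ with $\psi(0,s)=0$, and let $b_R=\nabla^\perp(\chi_R\psi)$ for $R\geq1$. This field is smooth, divergence free, compactly supported in $x$, and equal to $b$ for $|x|<R$. For $0\leq s\leq S$, (\ref{linear}) gives $|\psi|\leq C|x|(1+|x|)$. Therefore,
$$|b_R(x,s)|\leq C(S)(1+|x|)$$
with a constant independent of $R$.

Let $\sigma_R$ be the solution to (\ref{dual}) with $b_R$ in place of $b$. It belongs to the Schwartz class in $x$, uniformly on bounded intervals of $s$. It has unit mass, and $0<\sigma_R\leq\max\sigma_0$. With $\rho=(1+|x|^2)^{1/2}$, we have, for $s\leq S$,
$$\frac d{ds}\int\rho^k\sigma_Rdx=\int\sigma_R(\Delta\rho^k-b_R\cdot\nabla\rho^k)dx\leq C(k,S)\int\rho^k\sigma_Rdx.$$
So all moments of $\sigma_R$ are bounded on $[0,S]$ uniformly in $R$. The second moment $m_R$ satisfies
\begin{equation}\label{secondR}
m_R(S)=m_R(0)+4S-2\int\limits_0^S\int\sigma_R\,x\cdot b_R\,dxds.
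\end{equation}

For $0<\epsilon<1$ and $z\geq0$, put
$$F(z)=\int\limits_0^z\big(1+\ln(\zeta+\epsilon)\big)d\zeta.$$
Then $F''(z)=1/(z+\epsilon)$ and
$$z\ln z\leq F(z)\leq z\big(1+\ln(1+z)\big).$$
We multiply the equation for $\sigma_R$ by $F'(\sigma_R)$ and integrate. The drift term vanishes because ${\rm div}\,b_R=0$, and we obtain
$$\int\limits_0^S\int\frac{|\nabla\sigma_R|^2}{\sigma_R+\epsilon}dxds=\int F(\sigma_0)dx-\int F(\sigma_R(x,S))dx\leq$$
$$\leq\int\sigma_0\big(1+\ln(1+\sigma_0)\big)dx-\int\sigma_R(x,S)\ln\sigma_R(x,S)dx.$$
Let $G_R(x)=(\pi m_R(S))^{-1}\exp\{-|x|^2/m_R(S)\}$. This is a probability density, so Jensen's inequality gives, at $s=S$,
$$-\int\sigma_R\ln\sigma_Rdx\leq-\int\sigma_R\ln G_Rdx=1+\ln(\pi m_R(S)).$$
Thus,
\begin{equation}\label{entropyR}
\int\limits_0^S\int\frac{|\nabla\sigma_R|^2}{\sigma_R+\epsilon}dxds\leq\ln m_R(S)+c_0,
\end{equation}
where $c_0$ depends on $\sigma_0$ only.

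By local parabolic estimates, a subsequence of $\sigma_R$ converges, together with its derivatives, locally uniformly in $\mathbb R^2\times[0,\infty[$. The limit $\sigma\geq0$ solves (\ref{dual}) and is positive by the strong maximum principle. The uniform bounds for the moments give (\ref{moments}). They also allow us to pass to the limit in the mass, in $m_R$, and in (\ref{secondR}), which proves (\ref{second}). Finally, we let $R\to\infty$ in (\ref{entropyR}) by Fatou's lemma, and then $\epsilon\to0$ by monotone convergence. This gives (\ref{entropy}). $\Box$

\section{Appendix II}

We first recall an interior estimate of Serrin's type, cf. \cite{Serrin}. If $u$ is a smooth solution to (\ref{NS}) and $|u|\leq1/r$ in $B(x,r)\times]t-r^2,t]$, then
\begin{equation}\label{interior}
r^2|\omega(x,t)|+r^3|\nabla\omega(x,t)|\leq c
\end{equation}
with an absolute constant $c$. Here $B(x,r)$ is the disc of radius $r$ centred at $x$.

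By scaling, it suffices to take $r=1$. Let $\varphi$ be a cut-off function vanishing near the parabolic boundary of the cylinder. We have $\omega={\rm rot}\,u$ and
$$\partial_t\omega-\Delta\omega=-{\rm rot}\,{\rm div}\,(u\otimes u).$$
So $(\partial_t-\Delta)(\varphi\omega)$ is a sum of spatial derivatives, of order at most two, of bounded functions supported in the cylinder. The $L_q$ estimates for the heat equation then bound $\omega$ in $L_q$ on a smaller cylinder, for every $q<\infty$. Writing the right-hand side as $-{\rm div}\,(u\omega)$, we next bound $\nabla\omega$ in $L_q$. Writing it as $-u\cdot\nabla\omega$, we bound $\omega$ in $W^{2,1}_q$. For $q>4$, the parabolic embedding theorem gives (\ref{interior}).

Now fix $S>0$. Let $C\geq1$ be a constant for which (\ref{linear}) holds on $[t_0-S-1,t_0]$. Applying (\ref{interior}) with $r^{-1}=2C(1+|x|)$, we find
\begin{equation}\label{poly}
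|\omega(x,t)|+|\nabla\omega(x,t)|\leq C_1(1+|x|)^3,\qquad t_0-S\leq t\leq t_0.
\end{equation}

Let $\tilde\omega(x,s)=\omega(x,t_0-s)$. By (\ref{vort}), $\partial_s\tilde\omega=b\cdot\nabla\tilde\omega-\Delta\tilde\omega$. Using (\ref{dual}) and integrating by parts, we get
$$\frac d{ds}\int\chi_R\,\sigma\tilde\omega\,dx=\int\sigma\big(\tilde\omega\,\Delta\chi_R+2\nabla\chi_R\cdot\nabla\tilde\omega-\tilde\omega\,b\cdot\nabla\chi_R\big)dx.$$
By (\ref{linear}), (\ref{poly}) and (\ref{moments}), the right-hand side is $O(1/R)$, uniformly for $0\leq s\leq S$. Integrating in $s$ and letting $R\to\infty$, we arrive at (\ref{duality}). $\Box$

\end{document}
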